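\documentclass[prl,twocolumn,aps]{revtex4}
\usepackage{amsmath}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title{Optimal generation of second-harmonic Bessel beams by nonlinear Bragg diffraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the largest second-harmonic power that a two- or three-dimensional nonlinear photonic crystal can convert from a wide, undepleted beam into Bessel beams. The result holds for any crystal thickness and for any odd diffraction order imposed by the domain size. The maximum over all domain patterns is reached by a planar annular structure whose walls follow the zeros of $J_0$. For a Gaussian pump in a thick crystal, the first-order structure also emits at least 97\% of the largest power that any pattern can send into the entire cone.
\end{abstract}

\maketitle

A crystal with a spatially modulated quadratic nonlinearity diffracts the second harmonic (SH) even when its refractive index is uniform. This nonlinear Bragg diffraction~\cite{Freund} is a noncollinear form of quasi-phase matching~\cite{Fejer} and a basic effect in nonlinear photonic crystals~\cite{Berger,Review}. Saltiel {\em et al.} predicted~\cite{SaltielOE} and then observed~\cite{Source} that concentric domains illuminated along their axis radiate an SH Bessel beam. Their sample was phase matched in the 13th order, with an efficiency of $0.0056\%$/W. Other studies have described the conical emission of prescribed structures~\cite{JQE,Wang}, traced it to the domain walls~\cite{Sheng}, and optimized the motif of a periodic lattice for one reciprocal vector~\cite{Motif}. Laser writing now allows the pattern to vary along the beam as well~\cite{3D,Liu}. To our knowledge, it has remained open how much can be gained by abandoning the rings. The efficiency bound of diffractive optics~\cite{Wyrowski} does not decide this, since it concerns a thin element with a prescribed output. Here the output profile is free, and the SH walks out of the pump as it is generated.

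In this Letter, we solve the optimization problem for Bessel beams over all two- and three-dimensional patterns, with or without a minimum domain size. We also bound the power in the whole cone, which shows that little is gained by giving up the Bessel shape.

We consider a collimated, monochromatic and undepleted pump $A({\bf x})e^{ik_1z}$ in a crystal $|z|<L/2$, and write $\psi=A^2$. The nonlinearity is $d_{\rm eff}\chi_s({\bf x})$, where $s=z/L$, the pattern $\chi$ is real, and $|\chi|\le1$. The phase-matched cone has $k_2\cos\alpha=2k_1$ and transverse wave number $q=k_2\sin\alpha$. An SH wave with a nearby transverse wave number $k$ acquires the mismatch phase $b(k-q)$ across the crystal, where $b=L|dk_z/dk|$ is the walk-off distance ($b=L\tan\alpha$ for an ordinary wave). Let $\Pi$ project onto the ring $|k-q|<\delta$ in Fourier space. Adding the waves from all slices gives the SH field and its normalized power,
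\be\label{model}
E=\int_{-1/2}^{1/2}e^{ibs(\hat k-q)}\,\Pi(\chi_s\psi)\,ds,\qquad
\eta=\frac{\|E\|^2}{\|\psi\|^2}.
\ee
Here $\hat k$ multiplies the Fourier transform by $k$, and $\|\cdot\|$ is the $L^2$ norm. Up to a fixed obliquity factor, $\eta=1$ corresponds to collinear, perfectly phase-matched conversion with the same pump, length and $d_{\rm eff}$. We denote by $\eta_N$ the part of $\eta$ carried by the Bessel beams $J_n(kr)e^{in\varphi}$ with $|n|\le N$.

Equation~(\ref{model}) describes one SH polarization with $|d_{\rm eff}|$ independent of azimuth. This is realized in a $Z$-cut crystal of class 3m with a circularly polarized pump. The tensor used in Ref.~\cite{Source} then gives $|d_{\rm yyy}|$ for the ordinary ring and $|d_{\rm yyy}|\cos\alpha$ for the extraordinary one. For a linearly polarized pump, our upper bounds hold with the azimuthal maximum of $|d_{\rm eff}|$.

We take $\psi=W(r/w)$ with square-integrable $W\ge0$, and set $b=\beta w$. All limits refer to a {\em wide beam}, $w\to\infty$ at fixed $q$ and $\beta$, with $w^{-1}\ll\delta\ll w^{-1/2}$. Pump diffraction and the curvature of $k_z(k)$ are then negligible. The pattern is optimized anew at each $w$, before the limit is taken. For orientation, the experiment~\cite{Source} had $qw\approx10^3$ and $\beta\approx2$.

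The fabrication constraint is labeled by an odd integer $m$. For $m=1$ there is none: every $\chi$ with $|\chi|\le1$ is admitted, including gray levels. For $m\ge3$ the minimum domain size is $\ell=m\pi/q$, in the following sense. Each slice has $\chi_s=\pm1$ and smooth walls $\Gamma$, and at every wall point a tangent open disk of diameter $\ell$ fits inside each of the two adjacent domains. No periodicity or symmetry is assumed, and different slices may be unrelated.

Our main result is that, for every $\beta\ge0$, every odd $m$ and every fixed $N$,
\be\label{main}
\lim\,\sup_\chi\eta_N=\frac{8}{\pi^2m^2}\,F(\beta),\qquad
F(\beta)=\frac{\|\bar f\|^2}{\|f\|^2}.
\ee
Here $f(t)=|t|^{1/2}W(|t|)$ is defined on the whole line, and $\bar f(t)=\int_{-1/2}^{1/2}f(t+\beta s)\,ds$ is its moving average. The maximum is attained, entirely in the order $n=0$, by the $z$-independent annular pattern with walls at
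\be\label{walls}
r_j=(mj-\tfrac14)\,\pi/q,\qquad j=1,2,\dots
\ee
These radii are asymptotically every $m$th zero of $J_0(qr)$. Thus three-dimensional structuring cannot improve on planar poling. One has $F(0)=1$, and for the Gaussian $W=e^{-r^2}$,
\be\label{thick}
\lim_{\beta\to\infty}\beta F(\beta)=2\,\Gamma(3/4)^2=3.003\ldots
\ee

Our second result concerns the whole cone. For the Gaussian pump and every $\beta$,
\be\label{cone}
\limsup\,\sup_\chi\eta\le\frac{8C_m}{\pi^2m^2}\,
\min\Big\{1,\frac{3.088}{\beta}\Big\},
\ee
where $C_1=1$ and $C_m=1+3.4/\sqrt m$ for $m\ge3$. By Eqs.~(\ref{thick}) and (\ref{cone}), no pattern exceeds the first-order rings by more than 3\% as $\beta\to\infty$. The same margin holds at a given domain size as $m\to\infty$. For comparison, a straight grating averages $W$ along its grating vector, as in ordinary walk-off~\cite{Boyd}. This replaces 3.003 by $\sqrt{2\pi}=2.507$, so the rings are 20\% more efficient.

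To derive these results, we use the overlap formula
\be\label{dual}
\|E\|=\sup_v\Big|\int_{-1/2}^{1/2}ds\int\chi_s\,\psi\,U_s^*\,d^2x\Big|,
\ee
where $v$ is a field of unit norm with spectrum in the ring, and $U_s=e^{-ibs(\hat k-q)}v$. Explicitly,
\be\label{U}
U_s=\sum_ne^{in\varphi}\!\int c_n(k)\,e^{-ibs(k-q)}\sqrt k\,J_n(kr)\,dk,
\ee
with $2\pi\sum_n\int|c_n|^2dk=1$. For $\eta_N$ the sum is restricted to $|n|\le N$. Since $|\chi|\le1$, the field $E$ depends continuously on $\psi$ in $L^2$, uniformly in the pattern. In proving Eq.~(\ref{main}) we may therefore take $W$ smooth and supported in an annulus.

For $|n|\le N$, the function $\sqrt{kr}J_n(kr)$ differs from $\sqrt{2/\pi}\cos(kr-n\pi/2-\pi/4)$ by $O[1/(1+kr)]$. The square of this remainder, integrated over $r>0$ and $|k-q|<\delta$, is $O(\delta/q)$. By the Schwarz inequality, up to an error that vanishes in $L^2(dr\,d\varphi)$ uniformly in $v$ and $s$,
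\begin{align}
\sqrt r\,U_s={}&e^{i(qr-\pi/4)}\,a(r-bs,\varphi)\nonumber\\
&+e^{-i(qr-\pi/4)}\,a(-r-bs,\varphi+\pi),\label{inout}
\end{align}
where
\[
a(y,\varphi)=\frac1{\sqrt{2\pi}}\sum_n(-i)^ne^{in\varphi}\!\int c_n(k)e^{i(k-q)y}dk .
\]
The incoming and outgoing cones are thus parts of a single wave that crosses the axis along each diameter. In $L^2(dy\,d\varphi)$ we have $\|a\|=1$, $\|\partial_ya\|\le\delta$ and $\|\partial_\varphi a\|\le N$.

Next we bound the coupling of one slice to one conical wave. For every admissible $\chi$ and every smooth $H$ supported in an annulus,
\be\label{slice}
\Big|\int\chi He^{\pm iqr}\Big|\le\frac{2}{\pi m}\int|H|
+C\!\int\Big(|\nabla H|+\frac{|H|}r\Big),
\ee
where the integrals are over the plane and $C$ depends only on $q$.

For $m=1$, choose the overall phase of $H$ to make the integral on the left positive. It is then at most $\iint|{\rm Re}(rHe^{\pm iqr})|\,dr\,d\varphi$. On each radial period, replace $rH$ by its value of least modulus. The mean of $|\cos|$ is $2/\pi$, and the total replacement error is at most $(2\pi/q)\iint|\partial_r(rH)|\,dr\,d\varphi$. This gives Eq.~(\ref{slice}).

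For $m\ge3$, write $\pm iq\,e^{\pm iqr}=\partial_re^{\pm iqr}$ and integrate by parts. Because $\chi$ jumps by 2 at a wall, the left side of Eq.~(\ref{slice}) is at most $(2/q)\int_\Gamma|H|\,dl$ plus a term of the stated error type. It remains to use $q\ell=m\pi$ and
\be\label{tube}
\int_\Gamma|H|\,dl\le\frac1\ell\int|H|\,d^2x+\int|\nabla H|\,d^2x .
\ee
To see Eq.~(\ref{tube}), note that the disk condition bounds the curvature by $|\kappa|\le2/\ell$ and makes the normal segments ${\bf x}+t{\bf n}$, $|t|<\ell/2$, disjoint. Their area element is $j(t)\,dt\,dl$, where $j=1+\kappa t$ has mean one. Bound $|H({\bf x})|$ by $|H({\bf x}+t{\bf n})|$ plus the integral of $|\nabla H|$ between the two points. Multiplying by $j(t)$ and integrating gives Eq.~(\ref{tube}), because $j(t)\le2j(t')$ for $t'$ between $0$ and $t$.

We now apply Eq.~(\ref{slice}) to both terms of Eq.~(\ref{inout}), with $H=\psi a^*/\sqrt r$. The error is $O(\delta+1/w)\|\psi\|$. The two radial integrals join into one along the diameter, and the integral over $s$ produces the moving average. Up to $o(\|\psi\|)$, the overlap (\ref{dual}) is therefore at most
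\be\label{CS}
\frac{2\sqrt w}{\pi m}\iint\bar f(y/w)\,|a|\,dy\,d\varphi
\le\frac{2\sqrt{2\pi}\,w}{\pi m}\,\|\bar f\| .
\ee
Since $\|\psi\|^2=\pi w^2\|f\|^2$, this proves the upper bound in Eq.~(\ref{main}).

To reach the bound, take a $z$-independent pattern $\chi(r)$ whose period is a multiple of $2\pi/q$. It radiates only $n=0$. Let $ge^{i\vartheta}$ be the mean of $\chi(r)e^{-i(qr-\pi/4)}$. Replacing this periodic function by its mean causes the same vanishing error as above, by one integration by parts. The overlap then becomes a scalar product with $a(y)$, whose bandwidth on the scale of the beam is $\delta w\to\infty$. Maximizing over $a$ gives
\be\label{ann}
\eta\to2g^2\,\frac{\|\overline{f_\vartheta}\|^2}{\|f\|^2},\qquad
f_\vartheta(t)=f(t)\,e^{i\vartheta\,{\rm sgn}\,t},
\ee
where the bar is again the moving average. The pattern (\ref{walls}) is admissible and has $g=2/(\pi m)$ and $\vartheta=0$ or $\pi$. This completes the proof of Eq.~(\ref{main}). Equation~(\ref{thick}) follows from $\beta\|\bar f\|^2\to(\int f)^2$, with $\int f=\Gamma(3/4)$ and $\|f\|^2=1/2$.

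The phase-matched estimate of Ref.~\cite{Source}, proportional to $g^2L^2$, is the case $\beta=0$ of Eq.~(\ref{ann}). In a thick crystal the power grows only as $L\cos^2\vartheta$, because the light emitted before and after crossing the axis interferes. The position of the walls relative to the axis then matters, as it does in circular Bragg resonators~\cite{Scheuer}. For the period of $7.5\,\mu$m and $m=13$, shifting all walls by $0.14\,\mu$m from Eq.~(\ref{walls}) cancels the leading term at exact Bragg tuning.

For the whole cone, the test field may contain waves from all directions at each point, and Eq.~(\ref{slice}) no longer suffices. We use instead the following auxiliary estimate, proved below. Let $\Pi'$ project onto $|k-q|<2\delta$, and let $G=G_0({\bf x}/w)$ with $G_0$ real and square integrable. Then, uniformly over admissible slices,
\be\label{ring}
\|\Pi'(\chi G)\|^2\le\Big[\frac{8C_m}{\pi^2m^2}+o(1)\Big]\|G\|^2 .
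\ee
Taking $G=\psi$ in each slice gives the first entry of the minimum in Eq.~(\ref{cone}).

The second entry expresses that a ray spends only a limited distance inside the pump. Choose a positive radial weight $\rho$ such that $\sqrt\rho$ is smooth and rapidly decreasing with its derivatives, and $W^2/\rho$ is integrable. Put $\sigma=\sqrt{\rho(r/w)}$ and $G=\psi/\sigma$. Multiplication by $\sigma$ broadens a spectrum on the scale $1/w\ll\delta$, so that
\[
\|(1-\Pi')\sigma U_s\|\le(2\pi)^{-2}\int_{k>\delta}|\hat\sigma|\,d^2k\to0,
\]
where $\hat\sigma$ is the Fourier transform. The overlap in one slice is thus at most $\|\Pi'(\chi_sG)\|\,\|\sigma U_s\|+o(\|G\|)$. We apply the Schwarz inequality in $s$ and extend the integral to the whole line. Parseval's theorem in $s$ gives
\be\label{smooth}
\int_{-\infty}^\infty\|\sigma U_s\|^2ds=\frac{2\pi}b\sum_n\int|c_n|^2I_n(k)\,dk,
\ee
with $I_n=k\int\rho(r/w)J_n^2(kr)\,d^2x$. Neumann's formula
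\[
J_n^2(x)=\frac1{2\pi}\int_{-\pi}^\pi J_0\Big(2x\sin\frac\theta2\Big)\cos n\theta\,d\theta,
\]
with the substitution $\tau=kw\theta$, turns this into
\[
I_n=\frac w{2\pi}\int_{|\tau|<\pi kw}\hat\rho\Big(2kw\sin\frac\tau{2kw}\Big)\cos\frac{n\tau}{kw}\,d\tau .
\]
By dominated convergence and the projection-slice theorem, $I_n/w=X(n/kw)+o(1)$ uniformly in $n$, where
\[
X(y)=\int_{-\infty}^\infty\rho\big(\sqrt{y^2+t^2}\big)\,dt .
\]
This is an asymptotically exact form of the known ray-integral estimate for radial weights~\cite{BRV}. Combining Eqs.~(\ref{dual}), (\ref{ring}) and (\ref{smooth}), we obtain
\be\label{ray}
\limsup\,\sup_\chi\eta\le\frac{8C_m}{\pi^2m^2}\,\frac{\max X}\beta\,
\frac{\int W^2\rho^{-1}d^2x}{\int W^2d^2x}.
\ee

For the Gaussian pump we choose $\rho=(1+8r^2/3)e^{-4r^2/3}$. Then
\[
X(y)=\sqrt{3\pi}\,(1+4y^2/3)\,e^{-4y^2/3}\le\sqrt{3\pi}.
\]
The last ratio in Eq.~(\ref{ray}) equals $\frac34e^{1/4}E_1(\frac14)$, where $E_1(\frac14)=1.04428\ldots$ is the exponential integral. The product is $3.0873\ldots$, which gives Eq.~(\ref{cone}).

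If only orders $|n|\le N=o(qw)$ are collected, $\max X$ in Eq.~(\ref{ray}) is replaced by $X(0)$. The weight $\rho=(r^2+\epsilon)^{1/4}e^{-r^2}$ with $\epsilon\to0$ then yields exactly $2\Gamma(3/4)^2$. For $m=1$, any gain over the rings in a thick crystal must therefore come from orders comparable to $qw$, whose dark core is a finite fraction of the pump radius.

It remains to prove Eq.~(\ref{ring}). By continuity in $L^2$, we may take $G_0$ smooth and compactly supported. We begin with the coarse patterns, $m\ge3$. As in linear-programming bounds for packings~\cite{CE}, we use a kernel that has a nonnegative Fourier transform and is too short to connect different walls.

Let $h(t)=(2/\ell)\cos qt$ for $|t|<\ell/2$ and $h=0$ otherwise. Its autocorrelation $P(y)=\int h(t)h(t-y)\,dt$ vanishes for $|y|\ge\ell$ and has $P(0)=2/\ell$. Since $h$ is Lipschitz continuous for odd $m$, the inverse Abel transform
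\[
K(r)=-\frac1\pi\int_r^\ell\frac{P'(y)\,dy}{\sqrt{y^2-r^2}}
\]
is bounded and supported in $r\le\ell$. Its planar Fourier transform is $\hat h(k)^2\ge0$, with $\hat h(q)=1$. The gradient of $\chi G$ consists of a layer $2G{\bf n}$ on the walls and a part $\chi\nabla G$ of norm $O(\|G\|/w)$. Parseval's theorem with the weight $\hat h^2$ therefore gives
\begin{align}
q^2\|\Pi'(\chi G)\|^2&\le4\int_\Gamma G^2Q\,dl+o(\|G\|^2),\label{Q}\\
Q({\bf x})&=\int_\Gamma{\bf n}\cdot{\bf n}'\,K(|{\bf x}-{\bf x}'|)\,dl' .\nonumber
\end{align}
Here we have replaced $G({\bf x}')$ by $G({\bf x})$. By Eq.~(\ref{tube}) and the wall geometry described next, this costs $O(w)$, whereas $\|G\|^2\propto w^2$.

Consider a chord from ${\bf x}$ to ${\bf x}'$ of length $r=\zeta\ell<\ell$. Let $\xi$ be the angle from the tangent at ${\bf x}$ to the chord, and $\xi'$ the angle from the chord to the tangent at ${\bf x}'$. Each end lies outside the tangent disks of the other, so $|\sin\xi|\le\zeta$ and $|\sin\xi'|\le\zeta$. The distance from ${\bf x}$ thus has no stationary point on $\Gamma$ for $0<r<\ell$. Following any wall toward smaller $r$ leads to ${\bf x}$, so $\Gamma$ consists here of just two branches leaving ${\bf x}$. Along each of them,
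\[
\frac{dl'}{dr}=\frac1{\cos\xi'},\quad
\frac{d\xi}{dr}=\frac{\tan\xi'}r,\quad
\frac{d(\xi+\xi')}{dr}=\frac\kappa{\cos\xi'} .
\]
A branch contributes $\int_0^\ell KT\,dr$ to $Q$, where $T=\cos(\xi+\xi')/\cos\xi'$ and $T(0)=1$. Differentiation gives
\[
\frac{dT}{dr}=-\frac{T\tan^2\xi'}r-\frac{\kappa\sin\xi}{\cos^3\xi'},\qquad
\Big|\frac{dT}{d\zeta}\Big|\le\frac{3\zeta}{(1-\zeta^2)^{3/2}} .
\]

To use the oscillation of $K$, we integrate by parts with
\[
M(r)=\int_r^\ell K\,dr'=\frac r\pi\int_r^\ell P(y)\Phi(y)\,dy,
\]
where $\Phi=1/(y\sqrt{y^2-r^2})$ and $M(0)=P(0)/2=1/\ell$. The decreasing function $\Phi$ is a superposition of steps starting at $r$, and a cosine of wave number $q$ integrates to at most $2/q$ over any interval. Hence, for any $y_1>r$ and any phase $c$,
\[
\Big|\int_r^{y_1}\Phi\cos(qy+c)\,dy\Big|\le\int_r^{r+2/q}\Phi\,dy\le\frac2{r\sqrt{qr}} .
\]
Insert the definition of $P$ into $M$ and integrate over $y$ first. The variable $t$ ranges over a length $\ell-r$, so
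\[
|M|\le\frac{8(1-\zeta)}{\pi\ell\sqrt{\pi m\zeta}} .
\]
The boundary term at $r=\ell$ vanishes. Using $\zeta/(1+\zeta)^3\le4/27$, we find
\begin{align*}
\ell\int_0^\ell KT\,dr&\le1+\frac{24}{\pi^{3/2}\sqrt m}\int_0^1\frac{\zeta^{1/2}\,d\zeta}{(1-\zeta)^{1/2}(1+\zeta)^{3/2}}\\
&\le1+\frac{32}{\sqrt{3\pi^3m}}<C_m .
\end{align*}
Thus $Q\le2C_m/\ell$. Equation~(\ref{Q}), together with Eq.~(\ref{tube}) for $H=G^2$, now gives Eq.~(\ref{ring}) for $m\ge3$.

For $m=1$ the walls are not controlled, so we work with the field instead. Set $q=1$ and $u=\Pi'(\chi G)$. This function is real and analytic, and $\|u\|^2\le\int|G||u|$. It nearly solves the Helmholtz equation: the residual $e=\Delta u+u$ obeys $\|e\|+\|\nabla e\|=O(\delta)\|u\|$. As in gradient estimates for eigenfunctions~\cite{LiYau}, we introduce a local amplitude and phase by
\[
u=R\cos\theta,\qquad p=|\nabla u|=R\sin\theta,\qquad0\le\theta\le\pi .
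\]
Where $p>0$, let $\boldsymbol\nu=\nabla u/p$ and ${\bf Y}=\nabla p+u\boldsymbol\nu$. Let $Y_1$ and $Y_2$ be the components of ${\bf Y}$ along and across $\boldsymbol\nu$. In this frame the Hessian of $u$ has diagonal entries $Y_1-u$ and $e-Y_1$, and off-diagonal entry $Y_2$. Bochner's identity $\frac12\Delta p^2=|\nabla^2u|^2+\nabla u\cdot\nabla\Delta u$ and direct differentiation give
\begin{align*}
\nabla\cdot{\bf Y}&=\frac{Y_2^2+(e-Y_1)^2}p+\partial_\nu e+(e-Y_1)\cot\theta,\\
\nabla\theta&=\frac{\cos\theta}R\,{\bf Y}-\boldsymbol\nu .
\end{align*}

For $0\le\theta\le\pi/2$ define
\begin{align*}
S(\theta)&=\frac2{\pi\sin\theta}\int_0^\theta(\sin t-t\cos t)\cos t\,dt,\\
B(\theta)&=\frac{2\theta}{\pi\sin\theta}-1,
\end{align*}
and continue $S$ evenly and $B$ oddly about $\pi/2$. These functions satisfy $(B\sin\theta)'=2/\pi-|\cos\theta|$ and $S'+S\cot\theta=B'\sin\theta\cos\theta$. The second relation cancels the terms linear in $Y_1$ in the divergence of ${\bf Z}=S{\bf Y}+B\nabla u$, leaving
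\begin{align*}
\nabla\cdot{\bf Z}={}&|u|-\frac2\pi R+S\,\frac{Y_2^2+(e-Y_1)^2}p+\frac{S'\cos\theta}R|{\bf Y}|^2\\
&+S\,\partial_\nu e+(S\cot\theta+B)\,e .
\end{align*}
On $(0,\pi/2)$, $S$ is proportional to a running weighted average of the positive increasing function $\sin t-t\cos t$. Therefore $S\ge0$ and $S'\cos\theta\ge0$ everywhere. Since $S$, $B$ and $S\cot\theta$ are bounded, there is an absolute constant $C'$ such that
\be\label{cal}
|u|\le\frac2\pi R+\nabla\cdot{\bf Z}+C'(|e|+|\nabla e|).
\ee

The form ${\bf Z}=(S/\sin\theta)\nabla R+B\nabla u$ has coefficients that are smooth and even about $\theta=0$ and $\theta=\pi$. Hence ${\bf Z}$ is continuously differentiable wherever $R>0$, and Eq.~(\ref{cal}) extends by continuity to points with $p=0$. Zeros of $R$ are avoided by applying it to $u-\epsilon$, where $\epsilon$ is a regular value of $u$; by Sard's theorem such values accumulate at zero.

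We multiply Eq.~(\ref{cal}) by $|G|$, integrate by parts, and let $\epsilon\to0$. Since $|{\bf Z}|$ is bounded by a multiple of $|u|+p+|\nabla^2u|$, the divergence contributes $O(\|\nabla G\|\,\|u\|)$. Also $\|R\|=[\sqrt2+O(\delta)]\|u\|$. It follows that
\[
\|u\|\le\Big[\frac{2\sqrt2}\pi+O(\delta+1/w)\Big]\|G\|,
\]
which is Eq.~(\ref{ring}) for $m=1$. This completes the proof of Eq.~(\ref{cone}).

In conclusion, we have determined the highest efficiency of SH Bessel-beam generation over all two- and three-dimensional domain patterns, at any thickness and any odd order, and have identified a planar structure that attains it. For the whole cone we have bounds rather than the exact optimum. They leave a gap below 3\% for unrestricted patterns in thick crystals. The gap is wider at intermediate thickness, and a finite domain size adds the factor $C_m$, which is below 2 at $m=13$. Pump depletion and the group-velocity mismatch of short pulses lie outside the present model.

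\end{document}
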